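\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\uep}{u_{\ep}}
\numberwithin{equation}{section}

\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of Ghisi's asymptotic limits for mildly
degenerate Kirchhoff equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\uep$ solve
$$\ep\uep''+|A^{1/2}\uep|^{2\gamma}A\uep+\uep'=0,\qquad
\uep(0)=u_0\neq 0,\qquad \uep'(0)=u_1,$$
with $A$ self-adjoint, coercive and diagonal, $\gamma>0$, and $\ep>0$
small. A theorem of M.~Ghisi states that
$(1+t)^{1/(2\gamma)}(\uep,(1+t)\uep')$ converges in
$D(A)\times D(A^{1/2})$ to a nonzero limit of explicit norm, and that
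$|\uep''|=O(t^{-2-1/(2\gamma)})$. We derive the whole theorem, including
its uniformity in $\ep$, from one scalar energy identity. The same
identity yields her estimates for the spectral components of $\uep$,
and shows that the rate for $\uep''$ is attained.

\bigskip
\noindent\textbf{Mathematics Subject Classification:} 35B25, 35B40, 35L80.

\medskip
\noindent\textbf{Key words:} Kirchhoff equations, degenerate hyperbolic
equations, asymptotic profile, perturbed energy.
\end{abstract}

\section{Introduction}

Throughout the paper $H$ is a real Hilbert space, with norm $|\cdot|$ and
scalar product $\langle\cdot,\cdot\rangle$, and $A$ is a coercive
self-adjoint operator on $H$ which is diagonal in a countable orthonormal
basis. We fix $\gamma>0$ and $(u_0,u_1)\in D(A)\times D(A^{1/2})$, and we
look at the long time behaviour of the solution to
\begin{gather}
\ep\uep''(t)+|A^{1/2}\uep(t)|^{2\gamma}A\uep(t)+\uep'(t)=0
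\qquad\forall t\geq 0,\label{eq}\\
\uep(0)=u_0\neq 0,\qquad \uep'(0)=u_1.\label{data}
\end{gather}
When $A$ is the Dirichlet Laplacian of a bounded domain, this is a
Kirchhoff model for a damped string or membrane with no tension at rest.

Global existence for small $\ep$ is due to \textsc{K.~Nishihara} and
\textsc{Y.~Yamada}~\cite{ny} for $\gamma\geq1$; for $\gamma<1$ see
\cite{g06}. Sharp orders of decay were found by
\textsc{T.~Mizumachi}~\cite{mizu} and \textsc{K.~Ono}~\cite{ono} for
$\gamma=1$, and by \textsc{M.~Ghisi} and
\textsc{M.~Gobbino}~\cite{gg08,gg10} in general. Then
\textsc{M.~Ghisi}~\cite{ghisi} passed from bounds to limits: after
renormalization, $\uep$ and $\uep'$ converge to eigenvectors of the lowest
eigenvalue present in the data. This is Theorem~\ref{t2} below. Her
estimates for the components of $\uep$, Theorem~\ref{t1} below, were later
used for the singular perturbation problem in~\cite{gg12}. Related
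asymptotics for first order systems in finite dimension are proved
in~\cite{hoang}. We know of no proof of Theorem~\ref{t2} other than the
original one.

That proof has two long parts, and our aim is to replace both. Let
$B_\ep$ be the primitive of the coefficient
$b_\ep=|A^{1/2}\uep|^{2\gamma}$.

The first part shows that components with eigenvalues at least $\sigma^2$
are $O(e^{-\sigma^2B_\ep})$, with no loss in the exponent. In~\cite{ghisi}
this takes a bootstrap with three energies and three different exponents.
We add to the usual energy of a component $y$ the term
$4\ep\sigma^2yy'$. With precisely this coefficient the leading terms in
the derivative form a perfect square, and one application of Gronwall's
lemma gives the exact exponent (Proposition~\ref{p1}).

The second part shows that $e^{\nu^2B_\ep}v$ has a nonzero limit, where
$v$ is the component of $\uep$ for the lowest eigenvalue $\nu^2$.
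In~\cite{ghisi} this requires an estimate, uniform in $\ep$, for $v''$
minus a boundary layer corrector, and a restart of the equation at a
critical point when $v(0)=0$. We work with $v+\ep v'$ in place of $v$.
No second derivative then appears, and the Cauchy--Schwarz inequality
settles all cases (Proposition~\ref{p2}).

The remaining ingredients are not ours. From~\cite{ghisi} we keep the
weights $e^{\sigma^2B_\ep}$, the separate treatment of high frequencies,
dominated convergence over the modes, and the integration of
$(e^{2\nu^2\gamma B_\ep})'$. Perturbing an energy by a cross term is
classical (see for example~\cite{hz}), and so is tuning a quadratic form
in order to reach a sharp rate (see~\cite{ajw}). The combination
$v+\ep v'$ is familiar from the diffusion phenomenon for damped waves
(see~\cite{in}). The only result we quote without proof is
Theorem~\ref{A}, which predates~\cite{ghisi} and is the starting point
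there as well.

Section~\ref{sec:statements} contains the notation and the statements,
and Section~\ref{sec:proofs} the proofs.

\section{Statements}\label{sec:statements}

\subsection{Notations and preliminaries}

The next statement is contained in the case $p=0$ of
\cite[Theorem~2.1]{gg10}; for the independence of the constants from
$\ep$ see \cite[Remark~2.4]{gg10}.

\begin{thmbibl}\label{A}
There exist $\ep_0\in(0,1]$ and $K_1,K_2>0$ such that, for every
$\ep\in(0,\ep_0)$, problem \eqref{eq}, \eqref{data} has a unique solution
$$\uep\in C^2([0,+\infty);H)\cap C^1([0,+\infty);D(A^{1/2}))\cap
C^0([0,+\infty);D(A)),$$
and for all $t\geq0$
\begin{gather*}
K_1(1+t)^{-1/\gamma}\leq|A^{1/2}\uep(t)|^2\leq K_2(1+t)^{-1/\gamma},\\
|A\uep(t)|^2\leq K_2(1+t)^{-1/\gamma},\qquad
|\uep'(t)|^2\leq K_2(1+t)^{-2-1/\gamma}.
\end{gather*}
\end{thmbibl}

From now on $\ep<\ep_0$ and $\uep$ is this solution. We put
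$$b_\ep(t):=|A^{1/2}\uep(t)|^{2\gamma},\qquad
B_\ep(t):=\int_0^tb_\ep(s)\,ds,$$
and note that $b_\ep(0)=|A^{1/2}u_0|^{2\gamma}>0$ is independent of $\ep$.
Since
\begin{equation}\label{b'}
b_\ep'=2\gamma\,b_\ep\,\frac{\langle A\uep,\uep'\rangle}{|A^{1/2}\uep|^2},
\end{equation}
Theorem~\ref{A} provides a constant $K$, independent of $\ep$, such that
\begin{equation}\label{hb}
\frac{1}{K(1+t)}\leq b_\ep(t)\leq\frac{K}{1+t},\qquad
|b_\ep'(t)|\leq Kb_\ep^2(t)\qquad\forall t\geq0.
\end{equation}
In particular $B_\ep(t)\to+\infty$, and
\begin{equation}\label{hb2}
b_\ep\leq K,\qquad\int_0^{+\infty}b_\ep^2\,dt\leq K^2,\qquad
e^{-KB_\ep(t)}\leq\frac1{1+t}\leq Kb_\ep(t).
\end{equation}

Let $(e_k)$ be an orthonormal basis with $Ae_k=\lambda_k^2e_k$ and
$\lambda_k>0$. The coefficients $y_k(t):=\langle\uep(t),e_k\rangle$ satisfy
\begin{equation}\label{mode}
\ep y_k''+y_k'+\lambda_k^2b_\ep y_k=0.
\end{equation}
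As in~\cite{ghisi}, we set
$$\nu:=\min\{\lambda_k:\ \langle u_0,e_k\rangle\neq0
\text{ or }\langle u_1,e_k\rangle\neq0\},$$
it being understood that the minimum exists. We assume neither a spectral
gap nor finite multiplicities. By \eqref{mode}, $y_k\equiv0$ when
$\lambda_k<\nu$.

We write $H_{\{\nu\}}:=\ker(A-\nu^2)$, and we denote by $u_{0,\nu}$,
$u_{1,\nu}$, $u_{\ep,\nu}$ the orthogonal projections of $u_0$, $u_1$,
$\uep$ onto this space. For $\lambda\geq\nu$ we set
$$U_{\ep,\lambda}(t):=\sum_{\lambda_k\geq\lambda}y_k(t)e_k,$$
so that $U_{\ep,\nu}=\uep$.

\subsection{Main results}

We keep the numbering of~\cite{ghisi}. The first theorem is about the
components of the solution.

\begin{thm}[Ghisi]\label{t1}
Let $\lambda\geq\nu$. There is a constant $C$ such that the following hold
for every small enough $\ep$ (depending on $\lambda$) and all $t\geq0$.
\begin{enumerate}
\item For $h=0$ and $h=1$,
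\begin{equation}\label{D1}
\ep\frac{|A^{h/2}U_{\ep,\lambda}'(t)|^2}{b_\ep(t)}
+|A^{(h+1)/2}U_{\ep,\lambda}(t)|^2\leq Ce^{-2\lambda^2B_\ep(t)}.
\end{equation}
\item The first derivative satisfies
\begin{equation}\label{D2}
|U_{\ep,\lambda}'(t)|\leq Cb_\ep(t)e^{-\lambda^2B_\ep(t)}.
\end{equation}
\item For some constant $C_\ep$, the second derivative satisfies
\begin{equation}\label{D3}
|U_{\ep,\lambda}''(t)-e^{-t/\ep}U_{\ep,\lambda}''(0)|
\leq C_\ep b_\ep^2(t)e^{-\lambda^2B_\ep(t)}.
\end{equation}
For data in $D(A^2)\times D(A^{3/2})$ one can take $C_\ep=C$.
\end{enumerate}
\end{thm}

\begin{rmk}
In~\cite{ghisi} the term subtracted in \eqref{D3} is written $\Theta''$,
where $\ep\Theta''+\Theta'=0$ and
$\Theta'(0)=U_{\ep,\lambda}'(0)+b_\ep(0)AU_{\ep,\lambda}(0)$. The two
forms agree because $\Theta'(0)=-\ep U_{\ep,\lambda}''(0)$.
\end{rmk}

The main theorem describes the solution itself.

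\begin{thm}[Ghisi]\label{t2}
For every small enough $\ep$ there is
$u_{\ep,\infty}\in H_{\{\nu\}}\setminus\{0\}$ such that, as $t\to+\infty$,
\begin{equation}\label{LIM}
(1+t)^{1/(2\gamma)}\bigl(\uep(t),(1+t)\uep'(t)\bigr)\to
\Bigl(u_{\ep,\infty},-\frac{1}{2\gamma}u_{\ep,\infty}\Bigr)
\quad\text{in }D(A)\times D(A^{1/2}).
\end{equation}
In addition:
\begin{enumerate}
\item For suitable positive constants $K_{\ep,1}$ and $K_{\ep,2}$,
\begin{equation}\label{B1}
\frac{K_{\ep,1}}{1+t}\leq e^{-2\nu^2\gamma B_\ep(t)}\leq
\frac{K_{\ep,2}}{1+t}\qquad\forall t\geq0.
\end{equation}
When $u_{0,\nu}\neq0$, both can be chosen independent of $\ep$.
\item As $t\to+\infty$,
\begin{equation}\label{B2}
(1+t)b_\ep(t)\to\frac1{2\nu^2\gamma},\qquad
(1+t)^{1/\gamma}|u_{\ep,\nu}(t)|^2\to|u_{\ep,\infty}|^2=
\frac1{\nu^2(2\nu^2\gamma)^{1/\gamma}}.
\end{equation}
\item For a suitable constant $K_\ep$,
\begin{equation}\label{B5}
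|\uep''(t)|^2\leq\frac{K_\ep}{(1+t)^{4+1/\gamma}}\qquad\forall t\geq0.
\end{equation}
\end{enumerate}
\end{thm}

The proof gives two complements at no extra cost.
\begin{itemize}
\item The rate in \eqref{B5} is optimal, as was expected in~\cite{ghisi}.
In fact
\begin{equation}\label{LIM2}
(1+t)^{2+1/(2\gamma)}\uep''(t)\to
\frac1{2\gamma}\Bigl(1+\frac1{2\gamma}\Bigr)u_{\ep,\infty}
\quad\text{in }H.
\end{equation}
\item For all data, \eqref{B1} holds with $K_{\ep,1}$ independent of $\ep$,
and with $K_{\ep,2}$ a fixed multiple of
$|u_{0,\nu}+\ep u_{1,\nu}|^{-2\gamma}$.
\end{itemize}

\section{Proofs}\label{sec:proofs}

We drop the index $\ep$ and write $u$, $b$, $B$, $U_\lambda$. The letter
$C$ stands for positive constants which may depend on $A$, $\gamma$,
$\lambda$ and the data, but not on $\ep$, $t$, $k$. Constants $C_\ep$ may
also depend on $\ep$. Theorem~\ref{t1} is not used in the proof of
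Theorem~\ref{t2}, so for the latter Section~\ref{sec:t1} can be skipped.

Time derivatives will be handled by the following elementary fact. Its
first half is a variant of the comparison lemmas in~\cite{ghisi,gg10}.

\begin{lemma}\label{lemma}
Let $x$ be a $C^1$ function on $[0,+\infty)$ with values in $H$ or
$\mathbb R$, and let $f:=\ep x'+x$. Let $\omega>0$ be a $C^1$ weight with
$2\ep|\omega'|\leq\omega$. Then
$$\sup\omega|x|\leq2\omega(0)|x(0)|+2\sup\omega|f|.$$
If moreover $\omega'/\omega\to0$ and $\omega f\to\xi$ as $t\to+\infty$,
then $\omega x\to\xi$.
\end{lemma}

\begin{proof}
The function $X:=\omega x$ solves $\ep X'+X=g$ with
$g:=\omega f+\ep(\omega'/\omega)X$, hence
\begin{equation}\label{duhamel}
X(t)=e^{-t/\ep}X(0)+\int_0^{t/\ep}e^{-s}g(t-\ep s)\,ds.
\end{equation}
Thus $\max_{[0,T]}|X|\leq|X(0)|+\sup\omega|f|+\frac12\max_{[0,T]}|X|$ for
every $T$, which is the first claim. Under the further assumptions $X$ is
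therefore bounded, so $g\to\xi$, and dominated convergence in
\eqref{duhamel} gives $X\to\xi$.
\end{proof}

\subsection{The linear estimate}

The energy of the $k$-th mode is
$$E_k(t):=\ep\frac{|y_k'(t)|^2}{b(t)}+\lambda_k^2|y_k(t)|^2.$$
Since the data lie in $D(A)\times D(A^{1/2})$ and $\ep\leq1$, we have
\begin{equation}\label{sum}
\sum_k(1+\lambda_k^2)E_k(0)\leq C.
\end{equation}

\begin{prop}\label{p1}
Let $\sigma>0$ satisfy
\begin{equation}\label{small}
2\ep K(10\sigma^2+K)\leq1.
\end{equation}
Then, for every $k$ with $\lambda_k\geq\sigma$ and every $t\geq0$,
\begin{equation}\label{key}
e^{2\sigma^2B(t)}E_k(t)+\frac1K\int_0^te^{2\sigma^2B(s)}|y_k'(s)|^2\,ds
\leq3e^{6K\sigma^2}E_k(0).
\end{equation}
\end{prop}

\begin{proof}
Write $y=y_k$ and $E=E_k$, and set
$$F:=E+4\ep\sigma^2yy'.$$
By \eqref{hb2} and \eqref{small} we have
$|4\ep\sigma^2yy'|\leq2\sigma\sqrt{\ep b}\,E\leq E/2$, so that
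$E/2\leq F\leq3E/2$. Equation \eqref{mode} gives
$$E'=-\frac2b|y'|^2-\ep\frac{b'}{b^2}|y'|^2,\qquad
(\ep yy')'=\ep|y'|^2-yy'-\lambda_k^2by^2,$$
and therefore
\begin{equation}\label{identity}
\begin{split}
F'+2\sigma^2bF={}&-\frac2b\,(y'+\sigma^2by)^2
-2\sigma^2(\lambda_k^2-\sigma^2)by^2\\
&+\ep\Bigl(6\sigma^2-\frac{b'}{b^2}\Bigr)|y'|^2+8\ep\sigma^4byy'.
\end{split}
\end{equation}
The second term on the right is nonpositive. For the others we put
$z:=\sigma^2by$ and use
$$\frac2b(y'+z)^2\geq\frac2K(y'+z)^2\geq\frac{|y'|^2-2z^2}{K},\qquad
\frac{|b'|}{b^2}\leq K,\qquad 2zy'\leq|y'|^2+z^2.$$
Together with \eqref{small}, this yields
$$F'+2\sigma^2bF\leq-\Bigl(\frac1K-\ep(10\sigma^2+K)\Bigr)|y'|^2
+\Bigl(\frac2K+4\ep\sigma^2\Bigr)z^2
\leq-\frac{|y'|^2}{2K}+\frac{3z^2}{K}.$$
Since $z^2\leq\sigma^2b^2E\leq2\sigma^2b^2F$, the function
$$G(t):=e^{2\sigma^2B(t)}F(t)+\frac1{2K}\int_0^te^{2\sigma^2B}|y'|^2\,ds$$
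satisfies $G'\leq6\sigma^2K^{-1}b^2G$. By \eqref{hb2} it follows that
$G(t)\leq e^{6K\sigma^2}F(0)$. The left-hand side of \eqref{key} is at
most $2G(t)$, and $2F(0)\leq3E(0)$.
\end{proof}

\paragraph{\textsc{High frequencies}}
Given $\lambda\geq\nu$, we define $\mu>0$ by $\mu^2:=\lambda^2+2K$, and we
always take $\ep$ so small that \eqref{small} holds with $\sigma=\mu$.
Then \eqref{key} is available for all $\sigma\leq\mu$, with a common
constant. Choosing $\sigma=\mu$, multiplying by $\lambda_k^2$ and summing
over $\lambda_k\geq\mu$, we find
$$\ep b^{-1}|A^{1/2}U_\mu'|^2+|AU_\mu|^2\leq Ce^{-2\mu^2B}.$$
Since $\ep U_\mu''=-U_\mu'-bAU_\mu$, by coercivity and \eqref{hb2} we
deduce that
\begin{equation}\label{tail}
|A^{1/2}U_\mu'|+|U_\mu''|\leq C_\ep b^{1/2}e^{-\mu^2B}
\leq C_\ep b^{5/2}e^{-\lambda^2B}.
\end{equation}

\subsection{Proof of Theorem \ref{t1}}\label{sec:t1}

For \eqref{D1}, take $\sigma=\lambda$ in \eqref{key}, multiply by
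$\lambda_k^{2h}$, sum over $\lambda_k\geq\lambda$, and use \eqref{sum}.

Now fix $k$ with $\lambda_k\geq\lambda$, and let
$d_k:=(\lambda_k^2E_k(0)+|y_k'(0)|^2)^{1/2}$, so that
$\sum d_k^2\leq C$. By \eqref{key} we have
$\lambda_k^2|y_k|\leq Cd_ke^{-\lambda^2B}$. For $j=1,2$ the weights
$\omega_j:=b^{-j}e^{\lambda^2B}$ satisfy
$|\omega_j'|/\omega_j\leq K\mu^2\leq1/(2\ep)$. We apply Lemma~\ref{lemma}
with weight $\omega_1$ to $x=y_k'$, for which $f=-\lambda_k^2by_k$. We then
apply it with weight $\omega_2$ to $x=y_k''-e^{-t/\ep}y_k''(0)$, for which
$x(0)=0$ and $f=-\lambda_k^2(b'y_k+by_k')$. This gives in turn
$$\omega_1|y_k'|\leq Cd_k,\qquad
\omega_2|y_k''-e^{-t/\ep}y_k''(0)|\leq C(1+\lambda_k^2)d_k.$$

Squaring and summing the first inequality proves \eqref{D2}. If the data
are in $D(A^2)\times D(A^{3/2})$, then $\sum\lambda_k^4d_k^2\leq C$, and
the second inequality proves \eqref{D3} with a constant independent of
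$\ep$. For general data we sum it over $\lambda\leq\lambda_k<\mu$ only.
The remaining part $\omega_2|U_\mu''-e^{-t/\ep}U_\mu''(0)|$ is at most
$C_\ep$, by \eqref{tail} and because $\omega_2$ grows at most
polynomially in view of \eqref{hb}. \qed

\subsection{The dominant component of $\uep$}

From here on $\lambda=\nu$, so that $\mu^2=\nu^2+2K$. We write
$v:=u_{\ep,\nu}$.

\begin{prop}\label{p2}
For every small enough $\ep$ we have
\begin{equation}\label{lower}
e^{\nu^2B(t)}|v(t)+\ep v'(t)|\geq\tfrac12|u_{0,\nu}+\ep u_{1,\nu}|>0
\qquad\forall t\geq0,
\end{equation}
and $e^{\nu^2B(t)}u(t)$ converges in $D(A)$, as $t\to+\infty$, to some
$\ell\in H_{\{\nu\}}\setminus\{0\}$.
\end{prop}

\begin{proof}
Summing \eqref{key}, with $\sigma=\nu$, over the modes with
$\lambda_k=\nu$, we obtain
\begin{equation}\label{v'}
\ep\,e^{2\nu^2B(t)}\frac{|v'(t)|^2}{b(t)}+\int_0^te^{2\nu^2B}|v'|^2\,ds
\leq C\bigl(|u_{0,\nu}|^2+\ep|u_{1,\nu}|^2\bigr).
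\end{equation}
Let $W:=e^{\nu^2B}(v+\ep v')$. Since $(v+\ep v')'=-\nu^2bv$, we have
$$W'=\ep\nu^2b\,e^{\nu^2B}v',\qquad W(0)=u_{0,\nu}+\ep u_{1,\nu}.$$
By the Cauchy--Schwarz inequality, \eqref{hb2} and \eqref{v'}, for small
$\ep$ we get
$$\int_0^{+\infty}|W'|\,dt\leq
C\bigl(\ep|u_{0,\nu}|+\ep^{3/2}|u_{1,\nu}|\bigr)\leq\tfrac12|W(0)|.$$
Indeed, if $u_{0,\nu}\neq0$, the middle term tends to $0$ with $\ep$ while
$W(0)\to u_{0,\nu}$. If $u_{0,\nu}=0$, then $u_{1,\nu}\neq0$ and the last
inequality reads $C\ep^{3/2}\leq\ep/2$. In either case $W(0)\neq0$. This
proves \eqref{lower}, and shows that $W$ has a limit
$\ell\in H_{\{\nu\}}\setminus\{0\}$. Since $b\to0$, estimate \eqref{v'}
also gives $e^{\nu^2B}v'\to0$. Hence $e^{\nu^2B}v\to\ell$ in
$H_{\{\nu\}}$, and so in $D(A)$.

To every mode with $\lambda_k>\nu$ we apply \eqref{key} with
$\sigma=\sigma_k:=\min\{\lambda_k,\mu\}$. We obtain
$$e^{2\nu^2B(t)}|A(u-v)(t)|^2\leq
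C\sum_{\lambda_k>\nu}\lambda_k^2E_k(0)\,e^{-2(\sigma_k^2-\nu^2)B(t)}.$$
Each term tends to $0$ because $\sigma_k>\nu$. By \eqref{sum} and
dominated convergence, so does the sum.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Let $p:=1/(2\gamma)$. We take $\ep$ as in Proposition~\ref{p2}, and such
that $2\ep(p+2)\leq1$.

\paragraph{\textsc{Proof of \eqref{B1}}}
Theorem~\ref{A}, combined first with \eqref{key} for $\sigma=\nu$ and then
with \eqref{lower}, gives
\begin{gather*}
K_1(1+t)^{-1/\gamma}\leq|A^{1/2}u|^2\leq\sum_{\lambda_k\geq\nu}E_k
\leq Ce^{-2\nu^2B},\\
\tfrac14|u_{0,\nu}+\ep u_{1,\nu}|^2e^{-2\nu^2B}\leq(|u|+|u'|)^2
\leq C(1+t)^{-1/\gamma}.
\end{gather*}
Raising to the power $\gamma$ we get \eqref{B1}, with $K_{\ep,1}$
independent of $\ep$ and $K_{\ep,2}=C|u_{0,\nu}+\ep u_{1,\nu}|^{-2\gamma}$.
If $u_{0,\nu}\neq0$, the latter stays bounded as $\ep\to0$.

\paragraph{\textsc{Limit of $u$, and proof of \eqref{B2}}}
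Let $\Phi:=e^{2\nu^2\gamma B}$. By the definition of $b$ and
Proposition~\ref{p2},
$$\Phi'=2\nu^2\gamma\,b\,\Phi
=2\nu^2\gamma\,\bigl|e^{\nu^2B}A^{1/2}u\bigr|^{2\gamma}
\to L:=2\nu^2\gamma(\nu|\ell|)^{2\gamma}>0.$$
Hence $\Phi(t)/(1+t)\to L$, and
$2\nu^2\gamma(1+t)b=(1+t)\Phi'/\Phi\to1$. Moreover
$$(1+t)^pu=\Bigl(\frac{1+t}{\Phi}\Bigr)^pe^{\nu^2B}u\to
u_\infty:=L^{-p}\ell\qquad\text{in }D(A).$$
Here $u_\infty\in H_{\{\nu\}}$ and
$|u_\infty|^2=L^{-1/\gamma}|\ell|^2=\nu^{-2}(2\nu^2\gamma)^{-1/\gamma}$.
Projecting onto $H_{\{\nu\}}$ completes the proof of \eqref{B2}.

\paragraph{\textsc{Limit of $u'$}}
Write $u=V+U_\mu$. By \eqref{tail}, \eqref{hb} and \eqref{B1},
\begin{equation}\label{tail2}
|A^{1/2}U_\mu'|+|U_\mu''|\leq C_\ep(1+t)^{-p-5/2},
\end{equation}
so only $V$ matters. It is the projection of $u$ onto the closed span of
$\{e_k:\lambda_k<\mu\}$. This space contains $u_\infty$, and $A$ is
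bounded on it. We have
\begin{equation}\label{eqV}
\ep V''+V'=-bAV.
\end{equation}
By the previous step, $(1+t)b\to p/\nu^2$ and
$(1+t)^pAV\to\nu^2u_\infty$. Thus Lemma~\ref{lemma}, with $x=V'$ and
$\omega=(1+t)^{p+1}$, gives $(1+t)^{p+1}V'\to-pu_\infty$ in $H$, and hence
in $D(A)$. Together with \eqref{tail2}, this completes the proof of
\eqref{LIM}.

\paragraph{\textsc{Limit of $u''$, and proof of \eqref{B5}}}
Inserting \eqref{LIM} and \eqref{B2} into \eqref{b'} we find that
$(1+t)^2b'\to-p/\nu^2$. The right-hand side of \eqref{eqV} is of class
$C^1$, so $V$ is of class $C^3$ and
$$(1+t)^{p+2}(\ep V'''+V'')=-(1+t)^{p+2}(b'AV+bAV')\to(p+p^2)u_\infty.$$
Lemma~\ref{lemma}, with $x=V''$ and $\omega=(1+t)^{p+2}$, gives
$(1+t)^{p+2}V''\to p(1+p)u_\infty$. In view of \eqref{tail2} this is
\eqref{LIM2}. Since $u''$ is continuous on $[0,+\infty)$, estimate
\eqref{B5} follows. \qed

\end{document}
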